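\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\br}{{\bf r}}
\newcommand{\bV}{{\bf V}}
\newcommand{\ff}{{\bf f}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Aa}{{\mathbb A}}
\newcommand{\Dv}{{\rm div}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\title[Global solutions to the two-fluid equations]
{Existence of Global Weak Solutions for 3D Compressible Two-Fluid Equations with a Common Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76T10, 76N10}
\keywords{Global weak solutions, two-fluid model, non-conservative pressure, vacuum, degenerate viscosity, weak-strong uniqueness.}

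\begin{document}

\begin{abstract}
We construct global weak solutions of the viscous two-fluid model with two velocities and a common pressure, in dimensions two and three, without capillarity or drag. The data may be large, and each phase may vanish. The result holds for any number of phases and all adiabatic exponents $\gamma_k\geq1$, for gases and for compressible liquids. Large solutions were previously known with capillarity \cite{BDGG}, or in dimension one \cite{BHL}. The proof applies the velocity truncation of Vasseur and Yu \cite{VY} to each phase, starting from a smooth approximation which keeps the Bresch--Desjardins entropy of the mixture. We also justify the vanishing capillarity limit and prove weak-strong uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

Since the works \cite{BDGG,BHL}, it has been an open problem whether the viscous two-fluid model with two velocities and one pressure has global weak solutions in more than one dimension when no capillarity is added. We solve this problem here. The number $n$ of phases plays no role, so we consider, for $k=1,\dots,n$,
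\begin{equation}\label{sys}
\begin{split}
&\partial_tR_k+\Dv(R_k\bu_k)=0,\\
&\partial_t(R_k\bu_k)+\Dv(R_k\bu_k\otimes\bu_k)+\alpha_k\nabla P
=2\nu_k\Dv(R_k\DD\bu_k)+\sigma_kR_k\nabla\Delta R_k+\ff_k,
\end{split}
\end{equation}
with the closure
\begin{equation}\label{closure}
R_k=\alpha_k\rho_k,\qquad \sum_k\alpha_k=1,\qquad P=a_k\rho_k^{\gamma_k}-b_k\quad\text{for every }k,
\end{equation}
and the initial data
\begin{equation}\label{data}
R_k|_{t=0}=R_k^0,\qquad R_k\bu_k|_{t=0}=R_k^0\bu_k^0.
\end{equation}
Here $\alpha_k\geq0$, $\rho_k\geq0$ and $\bu_k$ are the volume fraction, the density and the velocity of phase $k$, and $P$ is the common pressure. We write $R=(R_1,\dots,R_n)$ and $(\nabla\bu)_{ij}=\partial_ju_i$. The symmetric and antisymmetric parts of $\nabla\bu$ are $\DD\bu$ and $\Aa\bu$. The domain is $\Om=\mathbb T^d$ with $d=2$ or $3$, and the constants satisfy
$$\nu_k>0,\qquad \sigma_k\geq0,\qquad a_k>0,\qquad\gamma_k\geq1,\qquad \min_kb_k=0.$$
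The last condition only fixes the additive constant in $P$. We call phase $k$ a gas if $b_k=0$, and a liquid if $b_k>0$. The drag between the phases is
\begin{equation}\label{drag}
\ff_k=\sum_lK_{kl}(R)(\bu_l-\bu_k),\qquad 0\leq K_{kl}=K_{lk}\leq C\min(R_k,R_l),
\end{equation}
with $K_{kl}$ continuous on $[0,\infty)^n$ and smooth on $(0,\infty)^n$. An example is $K_{kl}=R_kR_l/\sum_jR_j$. Capillarity and drag are allowed, but the main case is $\sigma_k=0$, $K_{kl}=0$.
\vskip0.3cm

System \eqref{sys}--\eqref{closure} is the basic averaged model for flows whose interfaces are too complicated to be followed, see Ishii--Hibiki \cite{IH}. The term $\alpha_k\nabla P$ is not in divergence form, and the first order part of the system is in general not hyperbolic. When the phases share one velocity, the pressure force is a gradient. The theory of Lions \cite{Lions} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} was extended to that situation by Vasseur--Wen--Yu \cite{VWY}, Bresch--Mucha--Zatorska \cite{BMZ} and Novotn\'y--Pokorn\'y \cite{NP}. It provides no derivative of $\alpha_k$ or of $P$, and so it does not give a meaning to $\alpha_k\nabla P$.
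\vskip0.3cm

For two velocities, the first result with large data is due to Bresch, Desjardins, Ghidaglia and Grenier \cite{BDGG}. They found that the entropy of Bresch--Desjardins \cite{BD,BDL} extends to \eqref{sys} and controls a gradient of the pressure. They obtained weak solutions on $\mathbb T^3$ for two gases with $1<\gamma_k<6$ and $\sigma_k>0$, the test functions being multiplied by the densities as in \cite{BDL}. Bresch, Huang and Li \cite{BHL} removed the capillarity in dimension one. Global smooth solutions near an equilibrium were obtained for several versions of the model by Cui--Wang--Yao--Zhu \cite{CWYZ}, Evje--Wang--Wen \cite{EWW} and Wu--Yao--Zhang \cite{WYZ}. A related system with several velocities, Korteweg terms and drag was studied by Carrillo--Chen--Du--J\"ungel \cite{CCDJ}. We are not aware of any result with large data for \eqref{sys}--\eqref{closure} when $d\geq2$, $n\geq2$ and $\sigma_k=0$.
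\vskip0.3cm

One difficulty is already present for a single fluid. The viscosity vanishes with the density, and the energy and entropy bounds do not prevent the kinetic energy from concentrating. Mellet and Vasseur \cite{MV} excluded concentration by a bound on $\rho|\bu|^2\ln(1+|\bu|^2)$. Solutions with this bound were constructed by Vasseur--Yu \cite{VY} and by Li--Xin \cite{LX}. The key idea of \cite{VY} is to write the equation for a bounded function of the velocity, with a cut-off in the density. The regularization is removed while the velocity truncation is fixed, and the truncation is removed afterwards. Lacroix-Violet and Vasseur \cite{LV} observed that the momentum equation itself can be recovered in this way, without the logarithmic bound. This was developed by Bresch--Vasseur--Yu \cite{BVY} for nonlinear viscosities, and by Antonelli--Spirito \cite{AS} for constant capillarity.
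\vskip0.3cm

Several phases bring further difficulties. The work $\alpha_k\nabla P\cdot\bu_k$ is controlled only after summation over $k$. For one phase, an integration by parts produces $P\bu_k\cdot\nabla\alpha_k$, which is not known to be integrable. Different weights on the velocities destroy the cancellation in the sum, so the argument of \cite{MV} does not apply. The pressure term in the entropy also has a sign only after summation, and an approximation has to respect this. Finally, one phase can disappear where the pressure does not vanish. Its velocity has no limit there, and yet a function of this velocity multiplies the pressure force in the truncated equation.
\vskip0.3cm

We first solve \eqref{closure} in terms of $R\in[0,\infty)^n$. Put
\begin{equation}\label{defP}
\rho_k(p)=\Big(\frac{p+b_k}{a_k}\Big)^{1/\gamma_k},\qquad
P(R)=\inf\Big\{p>0:\ \sum_k\frac{R_k}{\rho_k(p)}\leq1\Big\}.
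\end{equation}
Let $\rho_k=\rho_k(P(R))$, and $\alpha_k=R_k/\rho_k$ whenever $\rho_k>0$. If $P(R)>0$, this is the only solution of \eqref{closure}. If $P(R)=0$, every gas has $R_k=\rho_k=0$, and we share the volume left by the liquids equally among the gases. This convention has no effect on \eqref{sys}, since $\nabla P=0$ almost everywhere on $\{P=0\}$. The internal energy is
$$F(R)=\sum_k\alpha_ke_k(\rho_k),\qquad
e_k(\rho)=\begin{cases}a_k\rho^{\gamma_k}/(\gamma_k-1)+b_k&\text{if }\gamma_k>1,\\ a_k\rho\ln\rho+b_k&\text{if }\gamma_k=1.\end{cases}$$
With
$$E=\int_\Om\Big(F(R)+\frac12\sum_k\big(R_k|\bu_k|^2+\sigma_k|\nabla R_k|^2\big)\Big)dx,$$
the energy inequality is
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int_\Om\Big(\sum_k2\nu_kR_k|\DD\bu_k|^2+\frac12\sum_{k,l}K_{kl}|\bu_k-\bu_l|^2\Big)dx\,ds\leq E(0).
\end{equation}
Next, let $\bz_k=\nabla R_k/R_k$, $\kappa=\min_k\nu_k$, and
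$$B=\sum_k\int_\Om R_k\big(\bu_k\cdot\bz_k+\nu_k|\bz_k|^2\big)dx,\qquad
\Lambda=\sum_k\frac{\alpha_k}{\gamma_k(P+b_k)}.$$
We set $\bu_k=\bz_k=0$ on $\{R_k=0\}$, and $\Lambda=0$ on $\{P=0\}$. Without capillarity and drag, the Bresch--Desjardins entropy inequality, in the form introduced in \cite{BDZ}, is
\begin{equation}\label{entropy}
\begin{split}
(E+\kappa B)(t)&+\int_0^t\!\!\int_\Om\sum_kR_k\big((2\nu_k-\kappa)|\DD\bu_k|^2+\kappa|\Aa\bu_k|^2\big)dx\,ds\\
&+\kappa\int_0^t\!\!\int_\Om\Lambda|\nabla P|^2dx\,ds\leq(E+\kappa B)(0).
\end{split}
\end{equation}
The values at $t=0$ are computed from the data. We only ask that they be finite:
\begin{equation}\label{hyp}
\begin{split}
&R_k^0\geq0,\quad \sqrt{R_k^0}\in H^1(\Om),\quad \sqrt{R^0_k}\,\bu_k^0\in L^2(\Om),\quad F(R^0)\in L^1(\Om),\\
&R_k^0\in H^1(\Om)\ \text{ if }\sigma_k>0.
\end{split}
\end{equation}

We call $(R_k,\bu_k)_k$ a global weak solution of \eqref{sys}--\eqref{data} if the following holds for every $k$ and every $T>0$.
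\begin{itemize}
\item[(i)] $R_k\geq0$, $R_k\in C([0,T];L^2)$, and, with $P=P(R)$,
\begin{gather*}
\sqrt{R_k}\in L^\infty(0,T;H^1),\qquad\sqrt{R_k}\bu_k\in L^\infty(0,T;L^2),\\
\sqrt{1+P}\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\\
\sigma_kR_k\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\end{gather*}
\item[(ii)] There is a matrix field $\nabla\bu_k$, zero on $\{R_k=0\}$, such that $\sqrt{R_k}\nabla\bu_k\in L^2((0,T)\times\Om)$ and, in distributions,
\begin{equation}\label{grad}
\nabla(R_k\bu_k)=R_k\nabla\bu_k+\bu_k\otimes\nabla R_k.
\end{equation}
\item[(iii)] The continuity equation holds in distributions, $R_k(0)=R_k^0$, and \eqref{energy} holds for almost every $t$.
\item[(iv)] With $\Sigma_k=2\nu_kR_k\DD\bu_k+\sigma_kR_k\Delta R_k\,\mathbb I$, every $\psi\in C_c^\infty([0,T)\times\Om;\R^d)$ satisfies
\begin{equation*}
\begin{split}
\int_\Om R_k^0\bu_k^0\cdot\psi(0)\,dx&+\int_0^T\!\!\int_\Om\Big(R_k\bu_k\cdot\psi_t+(R_k\bu_k\otimes\bu_k-\Sigma_k):\nabla\psi\Big)dx\,dt\\
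&=\int_0^T\!\!\int_\Om\psi\cdot\big(\alpha_k\nabla P+\sigma_k\Delta R_k\nabla R_k-\ff_k\big)dx\,dt.
\end{split}
\end{equation*}
\end{itemize}

\begin{Remark}\label{rem54}
By (i) and interpolation, $\sqrt{1+P}\in L^{10/3}((0,T)\times\Om)$. Hence $P\in L^{5/3}$ and $\nabla P\in L^{5/4}$. Thus $\alpha_k\nabla P$ is an ordinary product of functions, and the test functions in (iv) carry no weight.
\end{Remark}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $M\geq2$ define
$$\varphi_M(\bu)=\chi\Big(\frac{|\bu|}M\Big)\bu,\qquad\beta_M(r)=\chi\Big(\frac{2\ln r}{\ln M}\Big),\qquad\beta_M(0)=1.$$
Then $\beta_M(r)=1$ for $r\leq\sqrt M$, $\beta_M(r)=0$ for $r\geq M$, and
\begin{equation}\label{cut}
|\varphi_M(\bu)|\leq|\bu|,\qquad|\varphi_M'|\leq C,\qquad|\varphi_M''|\leq\frac CM,\qquad|r\beta_M'(r)|\leq\frac C{\ln M}.
\end{equation}
The first theorem gives a truncated momentum balance for each phase.

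\begin{Theorem}\label{T1}
Assume \eqref{hyp}. There exists $(R_k,\bu_k)_k$ satisfying {\rm(i)--(iii)} with the following property. Let
$$\bv_k=\beta_M(R_k)\varphi_M(\bu_k),\qquad J_k=\beta_M(R_k)\varphi_M'(\bu_k),$$
and let $\bv_k^0$ be defined in the same way from the data. For all $T>0$, $M\geq2$ and $\psi\in C_c^\infty([0,T)\times\Om;\R^d)$,
\begin{equation}\label{trunc}
\begin{split}
\bigg|\int_\Om R_k^0\bv_k^0\cdot\psi(0)\,dx+\int_0^T\!\!\int_\Om\Big(R_k\bv_k\cdot\psi_t+(R_k\bv_k\otimes\bu_k-J_k\Sigma_k):\nabla\psi\Big)dx\,dt&\\
-\int_0^T\!\!\int_\Om\psi\cdot J_k\big(\alpha_k\nabla P+\sigma_k\Delta R_k\nabla R_k-\ff_k\big)dx\,dt\bigg|
\leq\frac{C_T\|\psi\|_{L^\infty}}{\ln M}&,
\end{split}
\end{equation}
where $C_T$ does not depend on $M$ or $\psi$. If all the $\sigma_k$ and $K_{kl}$ vanish, then \eqref{entropy} holds for almost every $t$.
\end{Theorem}

The main result follows from it.

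\begin{Theorem}\label{T2}
Let $d=2$ or $3$. For all $\gamma_k\geq1$, $\nu_k>0$, $\sigma_k\geq0$, and all data satisfying \eqref{hyp}, the problem \eqref{sys}--\eqref{data} has a global weak solution. Without capillarity and drag, this solution satisfies \eqref{entropy}.

Moreover, fix data with $R^0\in H^1(\Om)$, and let $(\sigma_1,\dots,\sigma_n)\to0$ along a sequence. Then a subsequence of the solutions so constructed converges to a global weak solution without capillarity. For every $T$, the convergence holds in $C([0,T];L^2)$ for $R_k$ and in $L^2(0,T;L^1)$ for $R_k\bu_k$.
\end{Theorem}

These solutions extend the classical ones.

\begin{Theorem}\label{T3}
Let all the $\sigma_k$ and $K_{kl}$ vanish. Let $(\bar R_k,\bar\bu_k)_k$ be a solution of class $C^2([0,T]\times\Om)$ with all $\bar R_k>0$. Any weak solution which has the same data and satisfies \eqref{entropy} for almost every $t$ coincides with it on $(0,T)\times\Om$.
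\end{Theorem}

\begin{Remark}
As in \cite{BDGG}, the viscosity of each phase is proportional to its density and the second viscosity coefficient is zero. The entropy depends on this choice. Incompressible phases are not covered. We do not prove a Mellet--Vasseur bound, nor the strong convergence of $\sqrt{R_k}\bu_k$ in $L^2$, and neither is needed.
\end{Remark}

The approximation rests on the identity $\alpha_k\nabla P=R_k\nabla\partial_kF(R)$. We replace $\int F(R)\,dx$ by $\int F(\eta*R)\,dx$, where $\eta$ is a positive kernel. This keeps both cancellations between the phases, and it makes the acceleration due to the pressure bounded. We also transport each phase by a bounded velocity plus a small diffusive drift. Such a drift appears in Brenner's model \cite{FV}, and related parabolic regularizations are used in \cite{BDZ,LX}. The resulting system has global smooth solutions (Section 2). In Section 3 we derive the energy and entropy inequalities and the truncated balance for these solutions. Section 4 removes the regularization at fixed $M$, and Section 5 lets $M\to\infty$. This order of the limits is the one of \cite{VY,LV}. Section 6 proves Theorem \ref{T3}.

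\section{Approximation of the two-fluid system}

In this section we construct smooth approximate solutions. We start with the properties of the closure. Set $h_k(p)=e_k'(\rho_k(p))$ for $p>0$, and $G_k=\alpha_k(P+b_k)$.

\begin{Lemma}\label{Lclosure}
The following statements hold.
\begin{itemize}
\item[a.] $P$, $F$ and $G_k$ are continuous on $[0,\infty)^n$, $\alpha_k$ is continuous on $\{R_k>0\}$, and $\Lambda$ is continuous on $\{P>0\}$. Moreover $G_k=0$ on $\{R_k=0\}$, and $P\leq CF+C$.
\item[b.] On $(0,\infty)^n$ the function $P$ is positive and smooth, $F=\sum_kR_kh_k(P)-P$, and
\begin{equation}\label{thermo}
\partial_kF=h_k(P),\qquad R_kh_k'(P)=\alpha_k,\qquad\Lambda\,dP=\sum_k\frac{dR_k}{\rho_k}.
\end{equation}
The function $F$ is convex on $[0,\infty)^n$.
\item[c.] On $\{P>0\}$ we have $1\leq C(1+P)\Lambda$ and $\alpha_k^2\leq\gamma_kG_k\Lambda$.
\end{itemize}
\end{Lemma}

\begin{proof}
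a. For $p>0$, the sets $\{P>p\}$ and $\{P<p\}$ are given by $\sum_kR_k/\rho_k(p)>1$ and by $\sum_kR_k/\rho_k(p)<1$. Both are open, so $P$ is continuous. Thus $\alpha_k$ is continuous where $\rho_k>0$. This set contains $\{R_k>0\}$ and $\{P>0\}$. At a point where $\rho_k=0$ we have $b_k=0$ and $e_k(0)=0$, so $\alpha_ke_k(\rho_k)$ is continuous there too. The claims on $G_k$ follow from $G_k=a_kR_k\rho_k^{\gamma_k-1}$. Finally $P\leq Ce_k(\rho_k)+C$ for each $k$. We multiply this by $\alpha_k$ and sum.

b. There is at least one gas, so $P>0$ on $(0,\infty)^n$. It is smooth by the implicit function theorem. From $\rho e_k'-e_k=a_k\rho^{\gamma_k}-b_k$ we get $F=\sum_kR_kh_k(P)-P$ and $h_k'=1/\rho_k$. Since $\sum_k\alpha_k=1$, this gives the first two identities in \eqref{thermo}. The third is the differential of $\sum_kR_k/\rho_k(P)=1$. Consequently $\partial_k\partial_lF=(\Lambda\rho_k\rho_l)^{-1}$, which is a nonnegative matrix.

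c. For the first inequality, use $\gamma_k(P+b_k)\leq C(1+P)$ and $\sum_k\alpha_k=1$. For the second, keep only the $k$-th term of $\Lambda$.
\end{proof}

Let $0<\eps<\min(1,\kappa)$ and $N\geq2$. Let $\eta$ be the heat kernel of $\Om$ at time $\eps^4$. It is even, smooth, strictly positive and of integral one. We write
$$\tilde R=\eta*R,\qquad\tilde P=P(\tilde R),\qquad\tilde\alpha_k=\alpha_k(\tilde R),\qquad\tilde\Lambda=\Lambda(\tilde R).$$
The approximate system is
\begin{equation}\label{app}
\begin{split}
&\partial_tR_k+\Dv(R_k\bV_k)=0,\\
&R_k(\partial_t\bu_k+\bV_k\cdot\nabla\bu_k)+R_k\nabla\Phi_k=\Dv\,\mathbb S_k+\ff_k,
\end{split}
\end{equation}
where
\begin{align*}
\bV_k&=\varphi_N(\bu_k)-\eps\bz_k,&\mathbb S_k&=2R_k(\nu_k\DD\bu_k+\eps\Aa\bu_k),\\
\Phi_k&=\eta*h_k(\tilde P)-Q_k,&Q_k&=\sigma_k\,\eta*\Delta\tilde R_k.
\end{align*}
Its data are given by
\begin{equation}\label{appdata}
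R_k^{0,\eps}=(1-\eps)e^{\eps\Delta}R_k^0+\eps,\qquad
\sqrt{R_k^{0,\eps}}\,\bu_k^{0,\eps}=e^{\eps\Delta}\Big(\sqrt{R_k^0}\,\bu_k^0\Big).
\end{equation}
The mass of each phase is positive and conserved. Therefore, as long as the $R_k$ are positive, $\tilde R$ stays in a compact subset of $(0,\infty)^n$ and its space derivatives are bounded. It follows that
\begin{equation}\label{acc}
\|\nabla\Phi_k(t)\|_{L^\infty}\leq C_\eps,\quad\text{with $C_\eps$ independent of $t$ and $N$.}
\end{equation}

\begin{Lemma}\label{Lsmooth}
The problem \eqref{app}--\eqref{appdata} has a smooth solution on $[0,\infty)\times\Om$ with all $R_k>0$.
\end{Lemma}

\begin{proof}
In this proof the constants depend on $\eps$, $N$ and $T$. The system can be written as
\begin{equation}\label{semi}
\partial_tR_k-\eps\Delta R_k=-\Dv(R_k\varphi_N(\bu_k)),\qquad\partial_t\bu_k-L_k\bu_k={\bf g}_k,
\end{equation}
where $L_k=(\nu_k+\eps)\Delta+(\nu_k-\eps)\nabla\Dv$ and
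$${\bf g}_k=-\bV_k\cdot\nabla\bu_k+2(\nu_k\DD\bu_k+\eps\Aa\bu_k)\bz_k-\nabla\Phi_k+\ff_k/R_k.$$
The symbol of $L_k$ is symmetric, with eigenvalues $-(\nu_k+\eps)|\xi|^2$ and $-2\nu_k|\xi|^2$. Hence the kernel of $e^{tL_k}$ is the periodization of a rescaled Schwartz function, and
\begin{equation}\label{kernel}
\|e^{tL_k}g\|_{C^1}\leq Ct^{-\frac12-\frac d{2q}}\|g\|_{L^q},\qquad0<t\leq T,\quad1\leq q\leq\infty.
\end{equation}
The same holds for $e^{t\eps\Delta}$. The right-hand sides of \eqref{semi} are Lipschitz maps from $C^1$ to $C^0$ on any set where the $C^1$ norm of $(R_k,\bu_k)_k$ and the $1/R_k$ are bounded. By Duhamel's formula and the contraction principle there is a local solution. It is smooth by parabolic regularity, and it can be continued as long as these quantities stay bounded. We bound them on a finite interval of existence $[0,T)$.

For $q=\pm12$, the bound $|\varphi_N|\leq2N$ gives
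$$\frac d{dt}\int_\Om R_k^q\,dx=q(q-1)\int_\Om R_k^q\big(\bz_k\cdot\varphi_N(\bu_k)-\eps|\bz_k|^2\big)dx\leq C\int_\Om R_k^q\,dx.$$
So $R_k$ and $1/R_k$ belong to $L^\infty(0,T;L^{12})$. The operator $\nabla(\partial_t-\eps\Delta)^{-1}\Dv$ is bounded on $L^{12}((0,T)\times\Om)$, by the parabolic Calder\'on--Zygmund estimate \cite[Chapter IV]{LSU}. Thus $\nabla R_k\in L^{12}((0,T)\times\Om)$, and
$$Z(t)=1+\sum_k\|\bz_k(t)\|_{L^6}\quad\text{belongs to }L^6(0,T).$$
Let $y(t)=1+\sum_k\|\bu_k(t)\|_{C^1}$. By \eqref{drag} and \eqref{acc}, $\|{\bf g}_k\|_{L^6}\leq CZy$. We use \eqref{kernel} with $q=6$, and the fact that $t^{-3/4}\in L^{6/5}(0,T)$:
$$y(t)\leq C+C\int_0^t(t-s)^{-3/4}Z(s)y(s)\,ds\leq C+C\Big(\int_0^tZ^6y^6\,ds\Big)^{1/6}.$$
Gronwall's lemma bounds $y$. The first equation in \eqref{semi} is now a linear equation for $R_k$ with bounded coefficients. The maximum principle bounds $R_k$ and $1/R_k$, and Duhamel's formula bounds $\|R_k\|_{C^1}$ as above.
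\end{proof}

The truncation of the transport velocity produces errors in the energy and in the entropy. We make them small by the choice of $N$. For fixed $\eps$, the bound \eqref{acc} allows a moment estimate in the spirit of \cite{MV}.

\begin{Lemma}\label{Ltail}
One can choose $N\geq1/\eps$ so that
\begin{equation}\label{tail}
\sum_k\int_0^{1/\eps}\!\!\int_{\{|\bu_k|>N\}}R_k\big(|\nabla\bu_k|^2+|\bu_k|^2+|\bu_k||\nabla\Phi_k|\big)dx\,dt\leq\eps^2.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\langle\bu\rangle=(1+|\bu|^2)^{1/2}$ and $s=\eps/(2\max_k\nu_k)$. We have $\mathbb S_k:\nabla\bu_k\geq2\eps R_k|\nabla\bu_k|^2$ and $|\mathbb S_k|\leq2\nu_kR_k|\nabla\bu_k|$. Therefore
$$\mathbb S_k:\nabla\big(\langle\bu_k\rangle^s\bu_k\big)\geq(2\eps-2\nu_ks)R_k\langle\bu_k\rangle^s|\nabla\bu_k|^2\geq\eps R_k\langle\bu_k\rangle^s|\nabla\bu_k|^2.$$
The map $\bu\mapsto\langle\bu\rangle^s\bu$ is monotone and $K_{kl}=K_{lk}$, so $\sum_k\ff_k\cdot\langle\bu_k\rangle^s\bu_k\leq0$. Testing \eqref{app} with $\langle\bu_k\rangle^s\bu_k$ and using \eqref{acc}, we obtain
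$$\sum_k\Big(\frac1{2+s}\frac d{dt}\int_\Om R_k\langle\bu_k\rangle^{2+s}dx+\eps\int_\Om R_k\langle\bu_k\rangle^s|\nabla\bu_k|^2dx\Big)\leq C_\eps\sum_k\int_\Om R_k\langle\bu_k\rangle^{1+s}dx.$$
By Gronwall's lemma, the integral of $R_k\langle\bu_k\rangle^s(\langle\bu_k\rangle^2+|\nabla\bu_k|^2)$ over $(0,1/\eps)\times\Om$ is bounded independently of $N$. So the left-hand side of \eqref{tail} is at most $C_\eps N^{-s}$.
\end{proof}

From now on, $N$ is chosen in this way.

\section{Approximation of the entropy and of the truncated balance}

Here we derive estimates which are uniform in $\eps$. Let $E_\eps$ be the energy $E$ of the approximate solution, with $F(R)$ and $\nabla R_k$ replaced by $F(\tilde R)$ and $\nabla\tilde R_k$. Let $B_\eps$ be its functional $B$.

The functions $F$ and $(r,\xi)\mapsto|\xi|^2/r$ are convex. By Jensen's inequality, $\|\nabla\sqrt{R_k^{0,\eps}}\|_{L^2}\leq\|\nabla\sqrt{R_k^0}\|_{L^2}$, and so $\sqrt{R_k^{0,\eps}}\to\sqrt{R_k^0}$ strongly in $H^1$. Applying Jensen's inequality also to $F$ and to the capillary energy, we find
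\begin{equation}\label{datalim}
\limsup_{\eps\to0}E_\eps(0)\leq E(0),\qquad\lim_{\eps\to0}B_\eps(0)=B(0).
\end{equation}
Since $\eta$ is even, \eqref{thermo} gives the identity on which the scheme rests:
\begin{equation}\label{D}
\mathcal D:=\sum_k\int_\Om\nabla R_k\cdot\nabla\Phi_k\,dx=\int_\Om\Big(\tilde\Lambda|\nabla\tilde P|^2+\sum_k\sigma_k|\Delta\tilde R_k|^2\Big)dx\geq0.
\end{equation}

\begin{Lemma}\label{Lentropy}
For $t\leq1/\eps$ we have
\begin{equation}\label{appE}
E_\eps(t)+\int_0^t\!\!\int_\Om\Big(\sum_k2\nu_kR_k|\DD\bu_k|^2+\frac12\sum_{k,l}K_{kl}|\bu_k-\bu_l|^2\Big)dx\,ds\leq E_\eps(0)+\eps^2
\end{equation}
and
\begin{equation}\label{appB}
\begin{split}
B_\eps(t)&+\int_0^t\mathcal D\,ds+\sum_k\int_0^t\!\!\int_\Om R_k\big(|\Aa\bu_k|^2+\eps\nu_k|\nabla\bz_k|^2\big)dx\,ds\\
&\leq B_\eps(0)+\sum_k\int_0^t\!\!\int_\Om\big(R_k|\DD\bu_k|^2+\ff_k\cdot\bz_k\big)dx\,ds+C\eps.
\end{split}
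\end{equation}
\end{Lemma}

\begin{proof}
Write $\bV_k=\bu_k+\br_k-\eps\bz_k$, where $\br_k=\varphi_N(\bu_k)-\bu_k$. Then
\begin{equation}\label{r}
|\br_k|\leq|\bu_k|{\bf 1}_{\{|\bu_k|>N\}},\qquad|\nabla\br_k|\leq C|\nabla\bu_k|{\bf 1}_{\{|\bu_k|>N\}}.
\end{equation}
By \eqref{thermo} and the continuity equations,
$$\frac d{dt}\int_\Om\Big(F(\tilde R)+\sum_k\frac{\sigma_k}2|\nabla\tilde R_k|^2\Big)dx=\sum_k\int_\Om\Phi_k\partial_tR_k\,dx=\sum_k\int_\Om R_k\bV_k\cdot\nabla\Phi_k\,dx.$$
We add the momentum equations tested with $\bu_k$. The terms containing $\Phi_k$ sum to $\sum_k\int R_k\br_k\cdot\nabla\Phi_k\,dx-\eps\mathcal D$. So \eqref{appE} follows from \eqref{tail} and \eqref{D}.

For \eqref{appB} we drop the index $k$. The gradient of the continuity equation is
$$R(\partial_t\bz+\bV\cdot\nabla\bz)=-\Dv(R\nabla^T\bV).$$
We test it with $\bu+2\nu\bz$, and we test the momentum equation with $\bz$. As $\nabla\bz$ is symmetric, this gives
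\begin{equation*}
\begin{split}
&\frac d{dt}\int_\Om R(\bu\cdot\bz+\nu|\bz|^2)\,dx+\int_\Om\nabla R\cdot\nabla\Phi\,dx-\int_\Om\ff\cdot\bz\,dx\\
&\quad=\int_\Om R\big(\nabla^T\bV:\nabla\bu+2\nu\,\DD(\bV-\bu):\nabla\bz\big)dx\\
&\quad=\int_\Om R\big(|\DD\bu|^2-|\Aa\bu|^2-2\eps\nu|\nabla\bz|^2+\nabla^T\br:\nabla\bu+(2\nu\DD\br-\eps\DD\bu):\nabla\bz\big)dx.
\end{split}
\end{equation*}
By Young's inequality and \eqref{r}, the last two terms in the bracket are at most
$$\eps\nu|\nabla\bz|^2+C\eps|\DD\bu|^2+C\eps^{-1}|\nabla\bu|^2{\bf 1}_{\{|\bu|>N\}}.$$
We sum over $k$, integrate in time, and use \eqref{appE} and \eqref{tail}.
\end{proof}

Fix $T>0$ and let $\eps\leq1/T$. We abbreviate $L^p(0,T;X)$ to $L^pX$, and write $\Om_T=(0,T)\times\Om$.

\begin{Lemma}\label{Lbounds}
With constants independent of $\eps$,
\begin{gather}
\|\sqrt{R_k}\|_{L^\infty H^1}+\|\sqrt{R_k}\bu_k\|_{L^\infty L^2}+\|\sqrt{R_k}\bV_k\|_{L^\infty L^2}\leq C_T,\label{b1}\\
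\|\sqrt{R_k}\nabla\bu_k\|_{L^2(\Om_T)}+\|\sqrt{R_k}\nabla\bV_k\|_{L^2(\Om_T)}+\|\mathcal D\|_{L^1(0,T)}\leq C_T,\label{b2}\\
\big\|\sqrt{1+\tilde P}\big\|_{L^\infty L^2\cap L^2H^1}+\|\tilde P\|_{L^{5/3}(\Om_T)}+\|\nabla\tilde P\|_{L^{5/4}(\Om_T)}\leq C_T,\label{b3}\\
\|\nabla(R_k-\tilde R_k)\|_{L^2(\Om_T)}\leq C_T\sqrt\eps,\label{b4}\\
\|Q_k\|_{L^2(\Om_T)}\leq C_T\sqrt{\sigma_k},\qquad\sqrt{\sigma_k}\,\|\nabla R_k\|_{L^2(\Om_T)}\leq C_T.\label{b5}
\end{gather}
If $R^0\in H^1$, the constants are also uniform for bounded $\sigma_k$.
\end{Lemma}

\begin{proof}
By \eqref{appE} and Lemma \ref{Lclosure}a, the kinetic energies, $\|\tilde P\|_{L^1}$ and $\sigma_k\|\nabla\tilde R_k\|_{L^2}^2$ are bounded. Let $I=\sum_k\int R_k|\bz_k|^2dx$. Then $B_\eps\geq\frac\kappa2I-C$, and $|\int\ff_k\cdot\bz_k\,dx|\leq CI^{1/2}$ by \eqref{drag}. Gronwall's lemma in \eqref{appB} bounds $I$ and all the dissipation terms. In particular
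\begin{equation}\label{b6}
\eps\int_0^T\!\!\int_\Om R_k|\nabla\bz_k|^2dx\,dt\leq C_T.
\end{equation}
Since $\sqrt{R_k}\bz_k=2\nabla\sqrt{R_k}$, this proves \eqref{b1} and \eqref{b2}. The bound \eqref{b3} follows from \eqref{D}, Lemma \ref{Lclosure}c and the interpolation in Remark \ref{rem54}.

For \eqref{b4} we use an inequality of the type found in \cite{J}. Dropping the index,
$$\int_\Om R|\bz|^4dx=-\int_\Om R\,\Dv(|\bz|^2\bz)\,dx\leq C\int_\Om R|\bz|^2|\nabla\bz|\,dx,$$
and so $\int R|\bz|^4dx\leq C\int R|\nabla\bz|^2dx$. Now $\nabla^2R=R(\nabla\bz+\bz\otimes\bz)$, and $\sqrt R$ is bounded in $L^\infty L^6$. Hence \eqref{b6} gives $\|R\|_{L^2W^{2,3/2}}\leq C_T\eps^{-1/2}$. Since $W^{2,3/2}\subset H^{3/2}$ and $1-e^{-\eps^4|\xi|^2}\leq\eps|\xi|^{1/2}$, we obtain \eqref{b4}. Finally, \eqref{b5} follows from \eqref{D}, \eqref{appE} and \eqref{b4}.
\end{proof}

We now truncate the momentum equation of one phase. The cut-off in the density is needed only for the capillary term, as in \cite{AS}. We take it logarithmic so that the error is uniform as $\sigma_k\to0$.

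\begin{Lemma}\label{Ltrunc}
Define $\bv_k$ and $J_k$ from the approximate solution as in Theorem \ref{T1}, and let $\Sigma_k^\eps=\mathbb S_k+R_kQ_k\mathbb I$. Then
\begin{equation}\label{apptrunc}
\begin{split}
\partial_t(R_k\bv_k)&+\Dv\big(R_k\bv_k\otimes\bV_k-J_k\Sigma_k^\eps\big)\\
&+J_k\big(R_k\,\eta*\nabla h_k(\tilde P)+Q_k\nabla R_k-\ff_k\big)={\bf e}_k,
\end{split}
\end{equation}
with $\|{\bf e}_k\|_{L^1(\Om_T)}\leq C_T/\ln M$.
\end{Lemma}

\begin{proof}
We drop the index. By the chain rule and the continuity equation,
$$\partial_t(R\bv)+\Dv(R\bv\otimes\bV)=JR(\partial_t\bu+\bV\cdot\nabla\bu)-R^2\beta_M'(R)\varphi_M(\bu)\,\Dv\bV.$$
We insert the momentum equation, and write $R\nabla Q=\nabla(RQ)-Q\nabla R$. This gives \eqref{apptrunc}, where the $i$-th component of ${\bf e}$ is
$$-R^2\beta_M'(R)(\varphi_M(\bu))_i\,\Dv\bV-\sum_{j,l}(\partial_jJ_{il})\Sigma^\eps_{lj}.$$
By \eqref{cut},
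$$|\nabla J|\leq C\Big(\frac{|\bz|}{\ln M}+\frac{|\nabla\bu|}M\Big){\bf 1}_{\{R\leq M\}}.$$
Therefore
\begin{equation*}
\begin{split}
|{\bf e}|\leq{}&\frac C{\ln M}\big(R|\bu||\nabla\bV|+R|\bz||\nabla\bu|+|Q||\nabla R|\big)\\
&+\frac CMR|\nabla\bu|^2+\frac C{\sqrt M}|Q|\sqrt R\,|\nabla\bu|.
\end{split}
\end{equation*}
Each of the five products is bounded in $L^1(\Om_T)$ by Lemma \ref{Lbounds}.
\end{proof}

\section{Recover the limits as $\eps\to0$}

In this section we prove Theorem \ref{T1}. Take a sequence $\eps\to0$, and mark the approximate solutions by a superscript $\eps$. In view of the second part of Theorem \ref{T2}, when $R^0\in H^1$ we allow capillarity coefficients $\sigma_k^\eps$ which converge to $\sigma_k$. This does not affect \eqref{datalim} or the bounds of Section 3. Subsequences are chosen for all $T$ at once, by a diagonal argument.

We use the Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon} in the following form. Let $X\subset Y\subset Z$ be Banach spaces, the first embedding being compact. A set bounded in $L^2X$, with time derivatives bounded in $L^1Z$, is relatively compact in $L^2Y$. A set bounded in $L^\infty X$, with time derivatives bounded in $L^\infty Z$, is relatively compact in $C([0,T];Y)$.

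\begin{Lemma}\label{Lcomp}
Along a subsequence there is a limit $(R_k,\bu_k)_k$ which satisfies {\rm(i)}, {\rm(ii)} and the continuity equations with data $R_k^0$, and such that:
\begin{itemize}
\item[a.] $R_k^\eps$ and $\tilde R_k^\eps$ converge to $R_k$ in $C([0,T];L^2)$ and almost everywhere.
\item[b.] $R_k^\eps\bu_k^\eps\to R_k\bu_k$ in $L^2L^1$, and $\bu_k^\eps\to\bu_k$ almost everywhere on $\{R_k>0\}$.
\item[c.] $\sqrt{R_k^\eps}\,g(R_k^\eps,\bu_k^\eps)\to\sqrt{R_k}\,g(R_k,\bu_k)$ in $L^2(\Om_T)$ for every bounded continuous $g$.
\item[d.] $\sqrt{R_k^\eps}\bu_k^\eps\rightharpoonup\sqrt{R_k}\bu_k$ and $\sqrt{R_k^\eps}\nabla\bu_k^\eps\rightharpoonup\sqrt{R_k}\nabla\bu_k$ weakly in $L^2(\Om_T\cap\{R_k>0\})$.
\item[e.] $\nabla\tilde P^\eps\rightharpoonup\nabla P$ weakly in $L^{5/4}(\Om_T)$, where $P=P(R)$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{b1}, $R_k^\eps$ is bounded in $L^\infty W^{1,3/2}$ and $\partial_tR_k^\eps$ is bounded in $L^\infty W^{-1,3/2}$. This gives a. Then $\tilde P^\eps\to P(R)$ almost everywhere by Lemma \ref{Lclosure}a, and e follows from \eqref{b3}.

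By \eqref{b1} and \eqref{b2}, $R_k^\eps\bu_k^\eps$ is bounded in $L^2W^{1,1}$. Since $\eta$ is even and positive, \eqref{thermo} gives
$$\int_\Om R_k^\eps\,|\eta*\nabla h_k(\tilde P^\eps)|\,dx\leq\int_\Om\tilde R_k^\eps|\nabla h_k(\tilde P^\eps)|\,dx=\int_\Om\tilde\alpha_k^\eps|\nabla\tilde P^\eps|\,dx.$$
Together with Lemma \ref{Lbounds}, this bounds $\partial_t(R_k^\eps\bu_k^\eps)$ in $L^1H^{-3}$. So $R_k^\eps\bu_k^\eps$ converges in $L^2L^1$ and almost everywhere. Its limit vanishes on $\{R_k=0\}$, by \eqref{b1} and the Cauchy--Schwarz inequality. We write it as $R_k\bu_k$, which gives b. In c the convergence holds almost everywhere, both on $\{R_k>0\}$ and on $\{R_k=0\}$. The sequence is bounded in $L^6(\Om_T)$, so c follows.

The first part of d follows from b and \eqref{b1}. On $\{R_k>0\}$ we define $\sqrt{R_k}\nabla\bu_k$ as the weak limit of $\sqrt{R_k^\eps}\nabla\bu_k^\eps$. By c we can pass to the limit in
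$$\nabla\big(R_k^\eps\varphi_M(\bu_k^\eps)\big)=\sqrt{R_k^\eps}\varphi_M'(\bu_k^\eps)\,\sqrt{R_k^\eps}\nabla\bu_k^\eps+2\sqrt{R_k^\eps}\varphi_M(\bu_k^\eps)\otimes\nabla\sqrt{R_k^\eps}.$$
Letting $M\to\infty$ afterwards, we obtain \eqref{grad} by dominated convergence. The bounds in (i) follow from \eqref{appE} and Lemma \ref{Lbounds}. Finally $R_k^\eps(\bV_k^\eps-\bu_k^\eps)\to0$ in $L^1(\Om_T)$ by \eqref{tail} and \eqref{b1}, so the continuity equations pass to the limit.
\end{proof}

We have no information on the limit of $J_k^\eps$ on the set where phase $k$ disappears. The next lemma shows that the pressure force on this phase tends to zero strongly there.

\begin{Lemma}\label{Lpress}
We have $\tilde\alpha_k^\eps\nabla\tilde P^\eps\rightharpoonup\alpha_k\nabla P$ weakly in $L^{5/4}(\Om_T)$, and
\begin{equation}\label{vanish}
\iint_{\Om_T\cap\{R_k=0\}}|\tilde\alpha_k^\eps\nabla\tilde P^\eps|\,dx\,dt\to0.
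\end{equation}
Consequently, for fixed $M$ and every bounded $\psi$,
\begin{equation}\label{presslim}
\iint_{\Om_T}\psi\cdot J_k^\eps R_k^\eps\,\eta*\nabla h_k(\tilde P^\eps)\,dx\,dt\to\iint_{\Om_T}\psi\cdot J_k\alpha_k\nabla P\,dx\,dt.
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma \ref{Lclosure}c and \eqref{D}, the integral in \eqref{vanish} is at most
$$\Big(\gamma_k\iint_{\Om_T\cap\{R_k=0\}}G_k(\tilde R^\eps)\,dx\,dt\Big)^{1/2}\|\mathcal D\|_{L^1(0,T)}^{1/2}.$$
Here $G_k(\tilde R^\eps)\leq\tilde P^\eps+b_k$ is bounded in $L^{5/3}$. It tends to zero almost everywhere on $\{R_k=0\}$, by Lemma \ref{Lclosure}a. This proves \eqref{vanish}. On this set we also have $\alpha_k\nabla P=0$ almost everywhere, because $\alpha_k=0$ or $P=0$ at each of its points. On $\{R_k>0\}$, the bounded sequence $\tilde\alpha_k^\eps$ converges to $\alpha_k$ almost everywhere. With Lemma \ref{Lcomp}e, this proves the weak convergence.

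Moving the convolution and using \eqref{thermo}, we write the left-hand side of \eqref{presslim} as
$$\iint_{\Om_T}{\bf b}^\eps\cdot\tilde\alpha_k^\eps\nabla\tilde P^\eps\,dx\,dt,\qquad
{\bf b}^\eps=\frac{\eta*\big(R_k^\eps(J_k^\eps)^T\psi\big)}{\eta*R_k^\eps}.$$
Since $\eta>0$, we have $|{\bf b}^\eps|\leq C\|\psi\|_{L^\infty}$. By Lemma \ref{Lcomp}, the numerator converges to $R_kJ_k^T\psi$ and the denominator to $R_k$, in $L^1(\Om_T)$. Thus ${\bf b}^\eps\to J_k^T\psi$ in measure on $\Om_T\cap\{R_k>0\}$, and hence in $L^5$ of this set. The weak convergence handles the integral over this set, and \eqref{vanish} handles the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We fix $M$, test \eqref{apptrunc} with $\psi$, and let $\eps\to0$. The right-hand side is at most $C_T\|\psi\|_{L^\infty}/\ln M$ in absolute value. The pressure term is given by Lemma \ref{Lpress}. We go through the remaining terms.

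\emph{Transport.} For small $\eps$ we have $N\geq2M$, and then
$$R_k^\eps\bv_k^\eps\otimes\bV_k^\eps=R_k^\eps\bv_k^\eps\otimes\bu_k^\eps-\eps\,\bv_k^\eps\otimes\nabla R_k^\eps.$$
The last term tends to zero in $L^1$. Both $\bv_k^\eps$ and $\bv_k^\eps\otimes\bu_k^\eps$ are bounded continuous functions of $(R_k^\eps,\bu_k^\eps)$. By Lemma \ref{Lcomp}c, $R_k^\eps\bv_k^\eps\to R_k\bv_k$ and $R_k^\eps\bv_k^\eps\otimes\bu_k^\eps\to R_k\bv_k\otimes\bu_k$ in $L^1$. The initial term converges in the same way, by \eqref{appdata}.

\emph{Viscosity.} The factor $\sqrt{R_k^\eps}J_k^\eps$ converges strongly in $L^2$, and its limit vanishes on $\{R_k=0\}$. By \eqref{b2} and Lemma \ref{Lcomp}d, $J_k^\eps\mathbb S_k^\eps\rightharpoonup2\nu_kJ_kR_k\DD\bu_k$ weakly in $L^1$.

\emph{Drag.} For $j\in\{k,l\}$, write
$$J_k^\eps K_{kl}(R^\eps)\bu_j^\eps=\frac{J_k^\eps K_{kl}(R^\eps)}{\sqrt{R_j^\eps}}\,\sqrt{R_j^\eps}\bu_j^\eps.$$
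The first factor is bounded by $C\min(R_k^\eps,R_l^\eps)^{1/2}$. So it converges almost everywhere and strongly in $L^2$, and its limit vanishes on $\{R_kR_l=0\}$. Lemma \ref{Lcomp}d gives $J_k^\eps\ff_k^\eps\rightharpoonup J_k\ff_k$.

\emph{Capillarity.} The terms are $Q_k^\eps J_k^\eps R_k^\eps$ and $Q_k^\eps J_k^\eps\nabla R_k^\eps$. Since $J_k^\eps=0$ where $R_k^\eps\geq M$, the factors $J_k^\eps R_k^\eps$ and $J_k^\eps\nabla R_k^\eps$ are bounded in $L^2$. If $\sigma_k=0$, both terms tend to zero by \eqref{b5}. If $\sigma_k>0$, then $\tilde R_k^\eps$ is bounded in $L^2H^2$. Hence $Q_k^\eps\rightharpoonup\sigma_k\Delta R_k$ weakly in $L^2$, and $\nabla R_k^\eps\to\nabla R_k$ strongly in $L^2$ by interpolation and \eqref{b4}. Since $\nabla R_k=0$ almost everywhere on $\{R_k=0\}$, the two factors converge strongly in $L^2$ to $J_kR_k$ and $J_k\nabla R_k$.

This proves \eqref{trunc}. To obtain \eqref{energy}, we multiply \eqref{appE} by a nonnegative test function of $t$, integrate, and use \eqref{datalim}. Fatou's lemma applies to $F(\tilde R^\eps)$ and to the drag. Weak lower semicontinuity applies to the capillary energy and, on the sets $\{R_k>0\}$, to the kinetic and viscous terms.

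If there is no capillarity and no drag, we argue in the same way with the sum of \eqref{appE} and $\kappa$ times \eqref{appB}. Since $\kappa<2\nu_k$, the expression $R_k(\frac12|\bu_k|^2+\kappa\bu_k\cdot\bz_k+\kappa\nu_k|\bz_k|^2)$ is a positive quadratic form in $(\sqrt{R_k}\bu_k,\nabla\sqrt{R_k})$. So it is weakly lower semicontinuous. On $\{P>0\}$ we have $\tilde\Lambda^\eps\to\Lambda$ almost everywhere. By Egorov's theorem and Lemma \ref{Lcomp}e, the weak $L^2$ limit of $(\tilde\Lambda^\eps)^{1/2}\nabla\tilde P^\eps$ on this set is $\Lambda^{1/2}\nabla P$. This gives \eqref{entropy}.
\end{proof}

\section{Recover the limits as $M\to\infty$ and $\sigma\to0$}

In this section we deduce Theorem \ref{T2}. Let $(R_k,\bu_k)_k$ be given by Theorem \ref{T1}. It does not depend on $M$. As $M\to\infty$, we have $\bv_k\to\bu_k$ and $J_k\to\mathbb I$ pointwise, with $|\bv_k|\leq|\bu_k|$ and $|J_k|\leq C$. By (i) and (ii), the functions
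$$R_k|\bu_k|,\quad R_k|\bu_k|^2,\quad|\Sigma_k|,\quad|\nabla P|,\quad\sigma_k|\Delta R_k||\nabla R_k|,\quad|\ff_k|$$
belong to $L^1(\Om_T)$, and $R_k^0|\bu_k^0|\in L^1(\Om)$. Dominated convergence in \eqref{trunc} gives (iv). This proves the existence statement.

Now let $R^0\in H^1$ and $\sigma^j\to0$ in $[0,\infty)^n$. Let $(R_k^j,\bu_k^j)_k$ be the solution just constructed for $\sigma^j$. By Lemma \ref{Lcomp}, there is an approximate solution, with coefficients $\sigma^j$ and parameter $\eps_j\leq1/j$, such that
$$\|R_k^{\eps_j}-R_k^j\|_{C([0,j];L^2)}+\|R_k^{\eps_j}\bu_k^{\eps_j}-R_k^j\bu_k^j\|_{L^2(0,j;L^1)}\leq\frac1j.$$
Section 4 applies to this sequence of approximate solutions. A subsequence converges to a limit which satisfies (i)--(iii) and \eqref{trunc} with $\sigma=0$. By the first part of the proof, this limit is a weak solution. The corresponding subsequence of $(R_k^j,R_k^j\bu_k^j)$ has the same limit. This completes the proof of Theorem \ref{T2}.

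\begin{Remark}
The existence proof also applies when $\alpha_k\nabla P$ is replaced by $R_k\nabla\partial_kF(R)$, with $F$ a positive definite quadratic form. In (i) one replaces $\sqrt{1+P}$ by $R$. Indeed, the energy and $\mathcal D$ then bound $\tilde R^\eps$ in $L^\infty L^2\cap L^2H^1$. So $\tilde R^\eps_k\nabla\partial_kF(\tilde R^\eps)$ converges weakly in $L^{5/4}$ to $R_k\nabla\partial_kF(R)$, and to zero in $L^1$ on $\{R_k=0\}$. These are the only properties of the pressure force used in Section 4. The choice $F=\frac g2\sum_{k,l}R_kR_l/\max(\varrho_k,\varrho_l)$, with distinct constants $\varrho_k>0$ and $d=2$, gives the viscous shallow water equations for $n$ layers of densities $\varrho_k$ and depths $R_k/\varrho_k$.
\end{Remark}

\section{Recover the classical solutions}

This section proves Theorem \ref{T3}. We use a relative form of \eqref{entropy}, as Bresch, Noble and Vila \cite{BNV} did for one fluid. Two points are different here. The Hessian of $F$ has rank one, so the relative energy does not control $R-\bar R$. Also, the pressure terms contain the gradient of the difference of the pressures. We control both quantities by the $\bz_k-\bar\bz_k$.

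Bars denote quantities computed from the classical solution, and $\bar h_k=h_k(\bar P)$. Constants may depend on this solution. Identities with $d/dt$ are understood after integration over $(0,t)$, for almost every $t$. Set $U_k=(\bu_k,\bz_k)$, $\bw_k=\bu_k+\kappa\bz_k$, and
\begin{gather*}
[U,U']_k=\bu\cdot\bu'+\kappa(\bu\cdot\bz'+\bz\cdot\bu')+2\kappa\nu_k\,\bz\cdot\bz',\\
q_k(\bu,\bu')=(2\nu_k-\kappa)\DD\bu:\DD\bu'+\kappa\,\Aa\bu:\Aa\bu'.
\end{gather*}
The first form is a scalar product, and the second is nonnegative. By Lemma \ref{Lclosure}b,
$$F(R|\bar R):=F(R)-F(\bar R)-\sum_k\bar h_k(R_k-\bar R_k)=F(R)-\sum_kR_k\bar h_k+\bar P\geq0.$$
The relative entropy is
$$\mathcal E=\int_\Om\Big(F(R|\bar R)+\frac12\sum_kR_k[U_k-\bar U_k,U_k-\bar U_k]_k\Big)dx.$$

\begin{Lemma}\label{Lpoinc}
For almost every $t$, $\ \sum_k\|\sqrt{R_k}-\sqrt{\bar R_k}\|_{L^2}^2\leq C\mathcal E$.
\end{Lemma}

\begin{proof}
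Let $g=(R_k/\bar R_k)^{1/2}$, and let $\mu$ be the probability measure proportional to $\bar R_k\,dx$. The masses of $R_k$ and $\bar R_k$ are equal. So $\int g^2d\mu=1$, and $m=\int g\,d\mu$ lies in $[0,1]$. By Poincar\'e's inequality,
$$\int(g-1)^2d\mu=2(1-m)\leq2(1-m^2)=2\int(g-m)^2d\mu\leq C\int|\nabla g|^2d\mu.$$
We conclude with $\nabla g=\frac12g(\bz_k-\bar\bz_k)$.
\end{proof}

\begin{Lemma}\label{Lrel}
Let $\pi=P-\bar P$ and $\bar{\bf j}=\sum_k\bar\alpha_k\bar\bu_k$. For almost every $t<T$,
\begin{equation}\label{rel}
\mathcal E(t)\leq C\int_0^t\mathcal E\,ds+\int_0^t\!\!\int_\Om(I_1+\kappa I_2)\,dx\,ds,
\end{equation}
where
\begin{align*}
I_1&=\Big(1-\sum_k\frac{R_k}{\bar\rho_k}\Big)\partial_t\bar P+\sum_k(\alpha_k\nabla P-R_k\nabla\bar h_k)\cdot\bar\bu_k-\Dv(\pi\bar{\bf j}),\\
I_2&=\sum_k\big(\alpha_k\nabla P\cdot\bar\bz_k+R_k\nabla\bar h_k\cdot(\bz_k-\bar\bz_k)\big)-\Lambda|\nabla P|^2.
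\end{align*}
\end{Lemma}

\begin{proof}
We first consider one phase and drop the index. Let $\mathbb L\bu=(2\nu\DD\bu,-\nabla^T\bu)$. We take the gradient of the continuity equation and use \eqref{grad}. Together with (iv), this gives
\begin{equation}\label{U}
\partial_t(RU)+\Dv(RU\otimes\bu)=\Dv(R\,\mathbb L\bu)-(\alpha\nabla P,0)
\end{equation}
in the weak sense, with initial value $(R^0\bu^0,\nabla R^0)$. All the fluxes are integrable, so $C^1$ test functions are allowed. The classical solution satisfies
$$\partial_t\bar U+\bar\bu\cdot\nabla\bar U=\Dv\,\mathbb L\bar\bu+(\mathbb L\bar\bu)\bar\bz-(\nabla\bar h,0).$$
Since $\nabla R=R\bz$, it follows that, almost everywhere,
\begin{equation}\label{Ubar}
R(\partial_t+\bu\cdot\nabla)\bar U=\Dv(R\,\mathbb L\bar\bu)-(R\nabla\bar h,0)+O(R|U-\bar U|).
\end{equation}
For $X=(X_1,X_2)$ we have $[X,U]=(X_1+\kappa X_2)\cdot\bu+\kappa(X_1+2\nu X_2)\cdot\bz$. For the two components of $\mathbb L\bu$, these combinations are
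$$X_1+\kappa X_2=(2\nu-\kappa)\DD\bu+\kappa\Aa\bu,\qquad X_1+2\nu X_2=2\nu\Aa\bu.$$
We test \eqref{U} with $\bar U$ in this scalar product, and the continuity equation with $\frac12[\bar U,\bar U]$. As $\nabla\bar\bz$ is symmetric, we obtain
\begin{equation}\label{cross}
\begin{split}
&\frac d{dt}\int_\Om R\Big(\frac12[\bar U,\bar U]-[U,\bar U]\Big)dx\\
&\quad=\int_\Om\Big(\big[R(\partial_t+\bu\cdot\nabla)\bar U,\bar U-U\big]+Rq(\bu,\bar\bu)+\alpha\nabla P\cdot\bar\bw\Big)dx.
\end{split}
\end{equation}
Next we claim that
\begin{equation}\label{ibp}
\int_\Om\big[\Dv(R\,\mathbb L\bar\bu),\bar U-U\big]dx=\int_\Om Rq(\bar\bu,\bu-\bar\bu)\,dx.
\end{equation}
For the terms with $\bar U$ this is an integration by parts. For the term with $\bu$ it follows from \eqref{grad}, which gives $\int\Dv(RW)\cdot\bu\,dx=-\int RW:\nabla\bu\,dx$ for every $C^1$ matrix field $W$. The term with $\bz$ vanishes by antisymmetry:
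$$\int_\Om\Dv(R\Aa\bar\bu)\cdot\bz\,dx=\int_\Om\big(\Dv(\Aa\bar\bu)\cdot\nabla R+R\,\bz\cdot(\Aa\bar\bu)\bz\big)dx=0.$$
By \eqref{Ubar} and \eqref{ibp}, the right-hand side of \eqref{cross} is at most
$$\int_\Om\Big(R\big(2q(\bu,\bar\bu)-q(\bar\bu,\bar\bu)\big)+\alpha\nabla P\cdot\bar\bw+R\nabla\bar h\cdot(\bw-\bar\bw)\Big)dx+C\mathcal E.$$
We now restore the index. The continuity equations give
$$\frac d{dt}\int_\Om\Big(\bar P-\sum_kR_k\bar h_k\Big)dx=\int_\Om\Big(\Big(1-\sum_k\frac{R_k}{\bar\rho_k}\Big)\partial_t\bar P-\sum_kR_k\bu_k\cdot\nabla\bar h_k\Big)dx.$$
We add this identity, the sum over $k$ of \eqref{cross}, and \eqref{entropy}. The viscous terms combine into $-\sum_kR_kq_k(\bu_k-\bar\bu_k,\bu_k-\bar\bu_k)\leq0$. The terms at $t=0$ cancel, and $\int\Dv(\pi\bar{\bf j})\,dx=0$. This proves \eqref{rel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We show that, almost everywhere,
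\begin{equation}\label{point}
I_1+\kappa I_2\leq C\Big(F(R|\bar R)+\sum_k\big(\sqrt{R_k}-\sqrt{\bar R_k}\big)^2+\sum_kR_k|\bz_k-\bar\bz_k|^2\Big).
\end{equation}
Let $c_0=\frac12\min_{k,t,x}\bar R_k>0$. We distinguish two regions.

\emph{The region $|R-\bar R|>c_0$.} From the definition of $I_1$ and $I_2$, and then by Lemma \ref{Lclosure}c and Young's inequality,
\begin{align*}
I_1+\kappa I_2&\leq C\Big(1+|R|+P+|\nabla P|+\sum_kR_k|\bz_k-\bar\bz_k|\Big)-\kappa\Lambda|\nabla P|^2\\
&\leq C\Big(1+|R|+P+\sum_kR_k|\bz_k-\bar\bz_k|^2\Big).
\end{align*}
Here we used that $\nabla P=0$ almost everywhere on $\{P=0\}$. Lemma \ref{Lclosure}a gives $P\leq CF(R|\bar R)+C(1+|R|)$. In this region $1+|R|\leq C\sum_k(\sqrt{R_k}-\sqrt{\bar R_k})^2$. This proves \eqref{point} there.

\emph{The region $|R-\bar R|\leq c_0$.} Now $R$ lies in a compact subset of $(0,\infty)^n$, on which $P$ is smooth. It is enough to prove that $I_1$ and $I_2$ are $O(Y^2)$, where
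$$Y=|R-\bar R|+\sum_k|\bz_k-\bar\bz_k|.$$
The chain rule holds almost everywhere in this region, so \eqref{thermo} gives $\Lambda\nabla P=\sum_k\alpha_k\bz_k$. The same identity holds with bars. Hence $|\pi|\leq C|R-\bar R|$ and $|\nabla\pi|\leq CY$. Let $\tau_k(p)=1/\rho_k(p)$. Then
\begin{equation}\label{force}
\alpha_k\nabla P-R_k\nabla\bar h_k=\alpha_k\nabla\pi+R_k\big(\tau_k(P)-\tau_k(\bar P)\big)\nabla\bar P=O(Y).
\end{equation}
Using $\Lambda\nabla P=\sum_k\alpha_k\bz_k$ once more, we find
$$I_2=-\sum_k(\alpha_k\nabla P-R_k\nabla\bar h_k)\cdot(\bz_k-\bar\bz_k)=O(Y^2).$$
To treat $I_1$, we expand \eqref{force} and use $\sum_kR_k\tau_k(P)=1$:
\begin{gather*}
\alpha_k\nabla P-R_k\nabla\bar h_k=\bar\alpha_k\nabla\pi+\pi\bar R_k\tau_k'(\bar P)\nabla\bar P+O(Y^2),\\
1-\sum_k\frac{R_k}{\bar\rho_k}=\sum_kR_k\big(\tau_k(P)-\tau_k(\bar P)\big)=\pi\sum_k\bar R_k\tau_k'(\bar P)+O(Y^2).
\end{gather*}
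The terms with $\nabla\pi$ cancel in $I_1$, and we are left with
$$I_1=\pi\Big(\sum_k\bar R_k\tau_k'(\bar P)\big(\partial_t\bar P+\bar\bu_k\cdot\nabla\bar P\big)-\Dv\,\bar{\bf j}\Big)+O(Y^2).$$
Since $\bar\alpha_k=\bar R_k\tau_k(\bar P)$, the continuity equation gives
$$\partial_t\bar\alpha_k+\Dv(\bar\alpha_k\bar\bu_k)=\bar R_k\tau_k'(\bar P)\big(\partial_t\bar P+\bar\bu_k\cdot\nabla\bar P\big).$$
Summing over $k$ and using $\sum_k\bar\alpha_k=1$, we see that the coefficient of $\pi$ vanishes. So $I_1=O(Y^2)$, and \eqref{point} is proved.

By \eqref{rel}, \eqref{point} and Lemma \ref{Lpoinc}, we have $\mathcal E(t)\leq C\int_0^t\mathcal E\,ds$ for almost every $t<T$. Gronwall's lemma gives $\mathcal E=0$. Lemma \ref{Lpoinc} then gives $R_k=\bar R_k>0$, and hence $\bu_k=\bar\bu_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P. Antonelli, S. Spirito, Global existence of weak solutions to the Navier--Stokes--Korteweg equations. Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022).

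\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model. Comm. Math. Phys. 238 (2003).

\bibitem{BDGG} D. Bresch, B. Desjardins, J.-M. Ghidaglia, E. Grenier, Global weak solutions to a generic two-fluid model. Arch. Ration. Mech. Anal. 196 (2010).

\bibitem{BDL} D. Bresch, B. Desjardins, C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems. Comm. Partial Differential Equations 28 (2003).

\bibitem{BDZ} D. Bresch, B. Desjardins, E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II. J. Math. Pures Appl. 104 (2015).

\bibitem{BHL} D. Bresch, X. Huang, J. Li, Global weak solutions to one-dimensional non-conservative viscous compressible two-phase system. Comm. Math. Phys. 309 (2012).

\bibitem{BMZ} D. Bresch, P. B. Mucha, E. Zatorska, Finite-energy solutions for compressible two-fluid Stokes system. Arch. Ration. Mech. Anal. 232 (2019).

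\bibitem{BNV} D. Bresch, P. Noble, J.-P. Vila, Relative entropy for compressible Navier--Stokes equations with density-dependent viscosities and applications. C. R. Math. Acad. Sci. Paris 354 (2016).

\bibitem{BVY} D. Bresch, A. Vasseur, C. Yu, Global existence of entropy-weak solutions to the compressible Navier--Stokes equations with non-linear density dependent viscosities. J. Eur. Math. Soc. 24 (2022); arXiv:1905.02701.

\bibitem{CCDJ} J. A. Carrillo, X. Chen, B. Du, A. J\"ungel, Fluid relaxation approximation of the Busenberg--Travis cross-diffusion system. Preprint (2024).

\bibitem{CWYZ} H. Cui, W. Wang, L. Yao, C. Zhu, Decay rates for a nonconservative compressible generic two-fluid model. SIAM J. Math. Anal. 48 (2016).

\bibitem{EWW} S. Evje, W. Wang, H. Wen, Global well-posedness and decay rates of strong solutions to a non-conservative compressible two-fluid model. Arch. Ration. Mech. Anal. 221 (2016).

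\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations. J. Math. Fluid Mech. 3 (2001).

\bibitem{FV} E. Feireisl, A. Vasseur, New perspectives in fluid dynamics: mathematical analysis of a model proposed by Howard Brenner. In: New Directions in Mathematical Fluid Mechanics, Birkh\"auser, 2010.

\bibitem{IH} M. Ishii, T. Hibiki, Thermo-Fluid Dynamics of Two-Phase Flow. Springer, 2006.

\bibitem{J} A. J\"ungel, Global weak solutions to compressible Navier--Stokes equations for quantum fluids. SIAM J. Math. Anal. 42 (2010).

\bibitem{LV} I. Lacroix-Violet, A. Vasseur, Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit. J. Math. Pures Appl. 114 (2018).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type. Amer. Math. Soc., 1968.

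\bibitem{LX} J. Li, Z. Xin, Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with degenerate viscosities. arXiv:1504.06826.

\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models. Oxford University Press, 1998.

\bibitem{MV} A. Mellet, A. Vasseur, On the barotropic compressible Navier--Stokes equations. Comm. Partial Differential Equations 32 (2007).

\bibitem{NP} A. Novotn\'y, M. Pokorn\'y, Weak solutions for some compressible multicomponent fluid models. Arch. Ration. Mech. Anal. 235 (2020).

\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$. Ann. Mat. Pura Appl. 146 (1987).

\bibitem{VWY} A. Vasseur, H. Wen, C. Yu, Global weak solution to the viscous two-fluid model with finite energy. J. Math. Pures Appl. 125 (2019).

\bibitem{VY} A. Vasseur, C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations. Invent. Math. 206 (2016); arXiv:1501.06803.

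\bibitem{WYZ} G. Wu, L. Yao, Y. Zhang, Global well-posedness and large time behavior of classical solutions to a generic compressible two-fluid model. Math. Ann. 389 (2024).

\end{thebibliography}

\end{document}
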